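\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}

\title{Approximability of Radial AC Optimal Power Flow with Discrete Demands, Flexible Demands and Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khonji, Chau and Elbassioni gave a $(1+\epsilon)$-approximation for AC optimal power flow with discrete and convex continuous demands. It applies to radial networks with $m$ lines and no distributed generation, and the exponent of its running time is $4m/\epsilon$. This paper identifies what the exponent has to depend on. Let $b\le m$ count the buses that host a generator, or a continuous demand that can trade one component of its power against the other. We give a $(1+\epsilon)$-approximation with exponent $O((b+1)/\epsilon)$ that violates no constraint. It allows curtailable generators that cause no reverse flow, and for $b\ge1$ it assumes the usual 5\% limit on voltage drops. We also prove that the dependence on $b$ is necessary. Under the original hypotheses, networks of unbounded size admit no polynomial-time $1.005$-approximation unless NP has quasi-polynomial algorithms. The exponent must grow as a power of $b$ unless NP has algorithms with time $2^{r^a}$ on inputs of length $r$, for every $a>0$.
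\end{abstract}

\begin{IEEEkeywords}
Optimal power flow, discrete demands, distributed generation, PTAS, hardness of approximation
\end{IEEEkeywords}

\section{Introduction}

In a congested distribution network, the operator must decide which loads to switch off and how to set the adjustable ones. This is the AC optimal power flow (OPF) problem with discrete demands. On radial networks, convex relaxation often deals with the nonlinear flow equations \cite{gan,huang}. The on/off decisions remain NP-hard, so one looks for a polynomial-time approximation scheme (PTAS).

Khonji, Chau and Elbassioni \cite{kce} found a PTAS for networks of fixed size. With $n$ users and $m$ lines, it solves $O(n^{4m/\epsilon})$ convex programs. It allows continuous demands with general convex feasible sets, and it leaves distributed generation open. For line networks, Karapetyan et al.\ \cite{kara} obtained a quasi-polynomial scheme for a utility-maximizing variant with data in a quasi-polynomial range. The schemes of Bienstock and Mu\~noz \cite{bm} and of Dvijotham et al.\ \cite{dj} are polynomial in the network size, but satisfy the constraints only approximately.

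It is natural to hope that the hypotheses of \cite{kce} allow a PTAS on radial networks of any size. We show that they do not, unless NP has quasi-polynomial algorithms (Theorem~\ref{thm:hard}). The obstacle is a continuous user that can lower one component of its demand by raising the other. Let $b$ count the buses that host such a user or a generator. Our algorithm has exponent $O((b+1)/\epsilon)$, whatever the size of the network (Theorem~\ref{thm:main}). Theorem~\ref{thm:hard} also shows that a polynomial dependence on $b$ is needed, and Theorem~\ref{thm:ksum} ties the factor $1/\epsilon$ to the $k$-SUM problem.

The algorithm drops a few extra demands to create slack, and then needs to know the flows only up to that slack. Exchanging objective value for slack is familiar from unsplittable flow \cite{gmw} and vector knapsack \cite{bkw}. Here a single cheap set of demands must create slack across many cuts of a nonlinear system at once. We obtain it from the quasi-uniform sampling of Varadarajan \cite{var} and Chan et al.\ \cite{cgks}. We also use least solutions of monotone polynomial systems \cite{ey}, a tree hierarchy in the style of top trees \cite{top}, and Helly's theorem as in generalized linear programming \cite{amenta}. The hardness proof stores a recursive Reed--Solomon encoding of one real number in the bus voltages.

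Sec.~\ref{sec:model} defines the problem, and Sec.~\ref{sec:relax} puts its relaxation in monotone form. Sec.~\ref{sec:ptas} gives the algorithm and its analysis. Sec.~\ref{sec:hard} proves the lower bounds.

\section{Problem Definition and Notations}\label{sec:model}

\subsection{Optimal Power Flow on Radial Networks}

We identify $\mathbb C$ with $\RR^2$, write $\langle z,s\rangle=\mathrm{Re}(z^*s)$, and compare vectors coordinatewise. The network is a tree on buses $0,\dots,m$. The root $0$ is the feeder. Its squared voltage $v_0$ is fixed, and its only child is bus $1$.

The line into bus $j$ from its parent $i$ has impedance $z_j$ and squared current $\ell_j$. Power $S_j$ enters it and power $R_j$ leaves it. Each of the $n$ users is attached to a bus $j\ne0$, and $\mathcal U_j$ is the set of users at $j$. In the branch flow model, OPF is
\begin{align}
\min\ & f_0(S_1)+\textstyle\sum_k f_k(s_k)\quad\text{over } s_k\in\cS_k\notag\\
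\text{s.t. }& R_j=\textstyle\sum_{k\in\mathcal U_j}s_k+\sum_{l\text{ child of }j}S_l,\notag\\
& S_j=R_j+z_j\ell_j,\qquad \ell_j=|S_j|^2/v_i,\notag\\
& v_j=v_i+|z_j|^2\ell_j-2\langle z_j,S_j\rangle,\notag\\
& \underline v_j\le v_j\le\overline v_j,\quad |S_j|,|R_j|\le\overline S_j,\quad \ell_j\le\overline\ell_j,\notag\\
& R_j\ge0.\label{eq:rev}
\end{align}
A \emph{discrete} user has $\cS_k=\{0,\overline s_k\}$, with cost $\overline f_k\ge0$ when dropped and $0$ when served. A \emph{continuous} user has a compact convex set $\cS_k$ and a continuous convex cost $f_k$ with minimum $0$. Constraint \eqref{eq:rev} forbids reverse flow. It is redundant under the assumptions below when there are no generators, and the problem is then that of \cite{kce}.

\subsection{Assumptions}

As in \cite{kce}, all powers and impedances may first be rotated by a common angle. We assume that afterwards:
\begin{itemize}
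\item[\sf A0:] $f_0$ is continuous, convex, non-negative, and non-decreasing in both coordinates.
\item[\sf A1:] $z_j\ge0$ for all $j$.
\item[\sf A2:] $0<\underline v_j<v_0<\overline v_j$ for all $j$.
\item[\sf A3:] Each user is a \emph{consumer}, with $s\ge0$ on $\cS_k$, or a \emph{generator}, which is continuous and has $s\le0$ on $\cS_k$.
\item[\sf A4:] Generators can be curtailed: if $s\in\cS_k$ and $s\le s'\le0$, then $s'\in\cS_k$ and $f_k(s')\le f_k(s)$.
\end{itemize}
Without generators, these are the hypotheses of the main theorem of \cite{kce}, renumbered. Some form of {\sf A4} is necessary, since a fixed supply behind a line of zero capacity turns feasibility into Subset Sum.

\begin{definition}
A consumer is \emph{monotone} if, for every $\gamma\ge0$, the set $\{s\in\cS_k:f_k(s)\le\gamma\}$ has a least element $s_k(\gamma)$. All other users, including the generators, are \emph{flexible}. A bus is flexible if it hosts a flexible user, and $b$ is the number of flexible buses.
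\end{definition}

Discrete users and consumers with a fixed power factor are monotone. So are box-constrained consumers whose cost depends on active power, when no rotation is needed. Our last assumption is not made in \cite{kce}, although it holds for the typical value $\underline v_j=0.95^2v_0$ quoted there.
\begin{itemize}
\item[\sf A5:] If $b\ge1$, then $\underline v_j\ge0.9v_0$ for all $j$.
\end{itemize}

\subsection{Approximation Solutions}

A $(1+\epsilon)$-approximation is a feasible solution of cost at most $(1+\epsilon)\OPT$. Following \cite{kce}, we treat convex programs as exactly solvable and compute exactly with their solutions. We write $T$ for the time to solve one such program of polynomial size.

The algorithm is given a precision parameter $L$. Each of the following must be zero or have absolute value in $[2^{-L},2^L]$: the numerical data; the coordinates of the points $s_k(\gamma)$ used by the algorithm, and of their differences; and the coordinates of $R_j$ at the flexible buses in some optimal solution. For discrete users and rational data, $L$ is just the bit length. Put $N=m+n+L+1/\epsilon$. A number is \emph{moderate} if it lies in $[2^{-CN^2},2^{CN^2}]$, for a sufficiently large absolute constant $C$.

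\section{Convex Relaxation of OPF in Monotone Form}\label{sec:relax}

Make each monotone user a leaf of the tree. Insert auxiliary nodes with $z_j=0$ and $\ell_j=0$ so that every node has at most two children. The edge above node $j$ carries three real variables, its \emph{ports}: the two coordinates of $S_j$, and the drop $w_j=v_0-v_i$ at the parent. The \emph{variables of a node} are the ports on its edges together with its $\ell_j$. Let $u$ be the vector of all variables.

For a flexible bus $j$, let $g_j$ be the total demand of its flexible users. Let $\varphi(g)$ be the least cost of realizing these totals. It is a lower semicontinuous convex function with compact domain. We also introduce a bound $y_j\ge0$ on the power received at $j$, and regard $x=(y,g)\in\RR^{4b}$ as a parameter.

From now on $R_j$ denotes $y_j$ at a flexible bus, and $\sum_lS_l$, summed over the children, elsewhere. Put
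\[W_j=w_j+2\langle z_j,R_j\rangle+|z_j|^2\ell_j.\]
The inequality at the root is $w_1\ge0$, and that at a user is $S_k\ge s_k$. The inequalities at any other node $j$ are
\begin{align}
&S_j\ge R_j+z_j\ell_j,\qquad w_l\ge W_j\ \text{ for each child }l,\label{eq:lin}\\
&\ell_j\ge(|R_j|^2+W_j\ell_j)/v_0\quad\text{if $j$ is a bus}.\label{eq:cone}
\end{align}
A \emph{supersolution} is a vector $u\ge0$ that satisfies all these inequalities and has $W_j\le v_0$ throughout. It is \emph{admissible} if it also obeys the \emph{limits} at every bus $j\ne0$:
\begin{align*}
&|S_j|\le\overline S_j,\qquad \ell_j\le\overline\ell_j,\qquad W_j\le v_0-\underline v_j,\\
&\textstyle\sum_lS_l+g_j\le y_j\quad\text{if $j$ is flexible}.
\end{align*}
Since \eqref{eq:cone} says $\ell_j(v_0-W_j)\ge|R_j|^2$, all these conditions are jointly convex in $(u,s,x)$. Decreasing $u\ge0$ preserves the limits.

The right-hand sides of the inequalities are polynomials with non-negative coefficients. Hence, if a supersolution exists, iterating them from $0$ converges to the least one, $u(s,y)$, which satisfies them with equality. The iterates are polynomials whose coefficients increase, so \emph{each coordinate of $u(s,y)$ is a power series in $(s,y)$ with non-negative coefficients}. One convex program, minimizing the sum of the coordinates, computes $u(s,y)$.

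The next lemma is a version of the exactness results in \cite{gan,huang,kce}.

\begin{lemma}\label{lem:exact}
Define the cost of an admissible supersolution as $f_0(S_1)+\varphi(g)+\sum_kf_k(s_k)$, summed over the monotone users. Every feasible solution of OPF gives an admissible supersolution of no greater cost. Conversely, every admissible supersolution yields a feasible solution of no greater cost, through $O(1)$ convex programs.
\end{lemma}

\begin{proof}
The linear flow equations imply $v_i\ell_j-|S_j|^2=v_j\ell_j-|R_j|^2$. So the flow equations are \eqref{eq:lin}--\eqref{eq:cone} with equality, where $v_j=v_0-W_j$. Taking for $y_j$ the power actually received proves the first claim.

For the converse, replace $y_j$ by the coordinatewise positive part $(\sum_lS_l+g_j)^+$. The system stays monotone, continuous and convex, and the given vector stays a supersolution. The least supersolution therefore satisfies the equations and the limits. In a coordinate where $\sum_lS_l+g_j<0$, curtail the generators at $j$ until this sum is zero. By {\sf A0} and {\sf A4} the cost does not rise. Finally $R_j\ge0$, $|R_j|\le|S_j|$ and $v_j\le v_0<\overline v_j$.
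\end{proof}

\section{Approximation Scheme for OPF}\label{sec:ptas}

\subsection{The Algorithm}

The algorithm uses parameters $K,\rho,\delta,Q$ that are fixed in the analysis. It skips any choice for which a required convex program has no solution.

\emph{1) Levels.} First solve the convex program in which exactly the discrete users with $\overline f_k>0$ are served, and record the result. If it is not optimal, then $\OPT\ge2^{-L}$. The optimum $F$ with all discrete users dropped satisfies $\OPT\le F\le\OPT+\sum_k\overline f_k$. By trying $O(L+\log n)$ values $2F/2^t$, we may thus assume a known $\Lambda\in[2\OPT,4\OPT]$.

Let $h=\Theta(\log((m+n)/\epsilon))$ be a sufficiently large integer. A \emph{level} is a multiple of $\tau=16^{-h}\Lambda$ in $[0,\Lambda]$. We have $(n+1)\tau\le\epsilon\Lambda$. A \emph{level vector} $\gamma$ gives each monotone user a level $\gamma_k$ and the demand $s_k(\gamma_k)$. We write $|\gamma|=\sum_k\gamma_k$, and $u(\gamma,y)$ for the least supersolution. Raising levels lowers demands.

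\emph{2) Clusters.} Build a hierarchy of connected node sets, called \emph{clusters}, starting from the whole tree. Each cluster with more than one node is split into two children by deleting an edge. If it has four boundary edges, choose an edge that separates two of them from the other two. Otherwise, choose one that leaves at most $3/4$ of its nodes on each side. Both choices exist because degrees are at most three.

A singleton has a copy of itself as its only child. Stop at depth $2h$. All clusters of depth at least $h$ are singletons. Each cluster $X$ has at most four boundary edges, so the set $\partial X$ of ports on them has size at most $12$.

\emph{3) Partial guesses.} A \emph{guess} consists of:
\begin{itemize}
\item a set $\cO$ of at most $13K$ clusters that contains the top cluster and is closed under taking parents;
\item a budget $\beta(Y)$ for each member of $\cO$ and each child of a member, where the top budget is $\Lambda$ and a child has $1$, $1/2$ or $1/4$ times the budget of its parent;
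\item a list of at most $13K/h+12$ users with levels, including all users whose depth-$2h$ cluster is in $\cO$.
\end{itemize}
An unlisted user gets level $\beta(Y)$, where $Y$ is the highest cluster outside $\cO$ that contains it. So a guess defines a level vector. We will have $K=O(h/\epsilon)$, and the number of guesses is then $2^{O(K)}N^{O(K/h+1)}=N^{O(1/\epsilon)}$.

\emph{4) Candidates for the flexible buses.} A \emph{box} is a set $\{y:\tilde y\le y\le(1+\delta)\tilde y\}$, where each coordinate of $\tilde y$ is zero or a moderate power of $1+\delta$. A \emph{test} consists of a bus $j$, a guess $\gamma$, and a vector $t$ indexed by the variables of $j$. The entries of $t$ are zero or moderate powers of $1-1/(2\rho)$.

A parameter $x$ \emph{passes} the test if $u(\gamma,y)$ exists and $u(\gamma,y)+t$ obeys the limits at $j$. For $j=0$ we use the limit $f_0(S_1)\le\gamma_0$, where $\gamma_0$ is a level. Passing is a convex condition, since any supersolution can serve as a witness.

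Consider every box, every $\gamma_0$ and every set of at most $4b$ tests. Minimize $(\varphi(g),x)$ lexicographically over the $x$ that pass these tests and have $y$ in the box. The minimizers are the \emph{candidates}. If $b=0$, there is one empty candidate. Steps 5 and 6 are run for each candidate.

\emph{5) States.} Consider every cluster $X$, guess $\gamma$ and vector $\overline p\in\RR^{\partial X}$ such that each $\overline p_i-u_i(\gamma,y)$ is zero or a moderate power of two. Let $G$ be the projection to $\partial X$ of the admissible supersolutions for $\gamma$ that are at most $\overline p$ on $\partial X$.

Find an affine basis $p_0,\dots,p_r\in G$ of $G$ as follows. Take any $p_0$. Given $p_0,\dots,p_{i-1}$, take an affine function that vanishes on them but not on all of $G$, and let $p_i$ maximize its absolute value on $G$. This needs $O(1)$ convex programs. A point $p_0+\sum_it_i(p_i-p_0)$ of $G$ then has $|t_i|\le1+\sum_{l>i}|t_l|$, and so $|t_i|\le2^{11}$.

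The \emph{grid} consists of the points whose coordinates $t_i$ lie in $Q^{-1}\ZZ\cap[-Q,Q]$. A \emph{state} of $X$ is the convex hull of at most $24$ points of one such grid. Each cluster has $N^{O(1/\epsilon)}$ states, and the top cluster has a single trivial state.

\emph{6) Dynamic program.} We compute a value $V(X,\Pi)$ for each state $\Pi$ of $X$. For $X=\{j\}$ at depth $2h$, it is infinite if $\Pi$ has a point with a negative coordinate. Otherwise:
\begin{itemize}
\item for the root, it is the maximum of $f_0(S_1)$ on $\Pi$;
\item for a user $k$, it is the least level $\gamma$ with $S_k\ge s_k(\gamma)$ throughout $\Pi$, or $\infty$ if there is none;
\item for any other node, it is $0$ if each point of $\Pi$ satisfies the inequalities and limits at $j$ for some $\ell_j\ge0$, and $\infty$ otherwise.
\end{itemize}
For a higher cluster, $V(X,\Pi)$ is the least sum of values of compatible states of its children. Here \emph{compatible} means that each point of $\Pi$ extends, by values for the ports of the deleted edge if there is one, to a point in each child's state. By convexity, all these conditions need only be checked at the vertices of $\Pi$.

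\emph{7) Output.} Take the candidate that minimizes $\varphi(g)$ plus the value of the top cluster. Extending points from the top down gives an admissible supersolution of at most this cost. Apply Lemma~\ref{lem:exact} to it or to the result recorded in Step 1, whichever is cheaper.

\subsection{Proving the Approximation Ratio}

\begin{theorem}\label{thm:main}
Under {\sf A0}--{\sf A5}, a $(1+\epsilon)$-approximation to a feasible instance of OPF on any radial network can be computed in time $N^{O((b+1)/\epsilon)}T$. The constant in the exponent is absolute.
\end{theorem}

\begin{proof}
The lemmas below give $\rho,1/\delta,Q=N^{O(1)}$. So there are $N^{O(b/\epsilon+1)}$ candidates, and each takes time $N^{O(1/\epsilon)}T$.

Let $\epsilon\le1/4$. By Lemma~\ref{lem:helly}, there are a candidate $x$ and a level vector $\gamma$ such that $u(\gamma,y)$ is admissible and
\[f_0(S_1)+\varphi(g)+|\gamma|\le\OPT+2\epsilon\Lambda\le\Lambda.\]
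By Lemma~\ref{lem:dp}, the dynamic program for $x$ loses at most a further $\epsilon\Lambda$. The output costs at most $(1+12\epsilon)\OPT$, and we rescale $\epsilon$.
\end{proof}

For Lemmas~\ref{lem:gap}--\ref{lem:dp}, fix a parameter $x$ whose nonzero $y$-coordinates are at least $2^{-L-1}$. Fix also a level vector $\gamma^*$ with $|\gamma^*|\le\Lambda$ such that $u^*=u(\gamma^*,y)$ is admissible. All level vectors in these lemmas are at least $\gamma^*$, and we omit $y$ from the notation. Every supersolution below $u^*$ is admissible.

\begin{lemma}\label{lem:gap}
Each nonzero coordinate of $u^*-u(\gamma)$ lies between $2^{-O(N^2)}$ and $2^{O(N)}$.
\end{lemma}

\begin{proof}
The limits give the upper bound. In $u^*$, a nonzero $R_j$ dominates a nonzero demand or a nonzero $y_l$. Thus every nonzero $\ell_j$, and then every nonzero coordinate of $u^*$, is at least $2^{-O(L)}$.

The system is quadratic, so $d=u^*-u(\gamma)$ satisfies $d=e+Jd$. Here $e\ge0$ is the change in demands, and $J\ge0$ is the Jacobian of the right-hand sides at $(u^*+u(\gamma))/2$. This point lies between $u^*/2$ and $u^*$, so the nonzero entries of $J$ and $e$ are at least $2^{-O(L)}$. A zero entry of $J$ means that the corresponding derivative vanishes on all of $[0,u^*]$.

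If no path of nonzero entries leads from a changed demand to coordinate $i$, the two iterations from $0$ agree at $i$, and $d_i=0$. Otherwise there is such a path of length $O(N)$, and $d_i\ge2^{-O(NL)}$.
\end{proof}

A \emph{region} is any set $U$ of nodes. A port on a boundary edge of $U$ is an \emph{output} if it is the left-hand side of an inequality at a node of $U$, and an \emph{input} otherwise. Outputs occur in no right-hand side within $U$. A \emph{channel} of $U$ is a pair $c=(U,o)$ with $o$ an output.

Let $\Psi_c(p,\gamma)$ be the least value of $o$ allowed by the inequalities in $U$, when the inputs equal $p$ with $0\le p\le u^*$. As in Sec.~\ref{sec:relax}, it is convex in $p$, and it is a power series with non-negative coefficients in $p$ and the demands. Minimality of $u^*$ gives $\Psi_c(u^*,\gamma^*)=u^*_o$. Define the \emph{relief}
\[a_c(\gamma)=u_o^*-\Psi_c(u^*,\gamma)\ge0,\]
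which is non-decreasing in $\gamma$.

Let $B_U(\gamma)$ be the set of boundary values of vectors in $[0,u^*]$ that satisfy the inequalities in $U$. Equivalently, it consists of the boundary vectors in $[0,u^*]$ whose outputs are at least $\Psi$ of their inputs. To \emph{shrink by $\rho$} means to apply the map $q\mapsto u^*+(q-u^*)/\rho$.

\begin{lemma}\label{lem:cmp}
Let $\rho\ge1$, and let $\vee$ denote the coordinatewise maximum.
\begin{itemize}
\item[(i)] $a_c(\gamma\vee\gamma')\le a_c(\gamma)+a_c(\gamma')$.
\item[(ii)] If $a_c(\gamma)\le(\rho-1)a_c(\gamma')$ for all channels of $U$, then $B_U(\gamma)$ shrunk by $\rho$ lies in $B_U(\gamma')$.
\item[(iii)] If the hypothesis of (ii) holds for two disjoint regions, then $a_c(\gamma)\le\rho\,a_c(\gamma')$ for all channels of their union.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For demand vectors $0\le s,s'\le s^*$, every monomial $\mu$ satisfies $\mu(s)+\mu(s')\le\mu(\min(s,s'))+\mu(s^*)$. Sum this over the power series.

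(ii) Let $q\in B_U(\gamma)$ have inputs $p$. The difference $\Psi_c(p,\gamma^*)-\Psi_c(p,\gamma)$ is non-decreasing in $p$, so it is at most $a_c(\gamma)$. Hence $\Psi_c(p,\gamma')\le\Psi_c(p,\gamma^*)\le q_o+a_c(\gamma)$. By convexity, the value of $\Psi_c(\cdot,\gamma')$ at the shrunk inputs is at most
\[\frac{(\rho-1)(u_o^*-a_c(\gamma'))+q_o+a_c(\gamma)}{\rho}\le u_o^*+\frac{q_o-u_o^*}{\rho}.\]

(iii) Take the least solution on the union for $\gamma$ with inputs $u^*$. Apply (ii) to its boundary values on each of the two regions. The shrunk values agree on shared ports, so their extensions combine to satisfy the inequalities for $\gamma'$ on the union. The inputs are still $u^*$, and the outputs are $u_o^*-a_c(\gamma)/\rho$.
\end{proof}

We use quasi-uniform sampling in the following hitting-set form, for linear shallow cell complexity.

\begin{lemma}[Chan et al.\ \cite{cgks}]\label{lem:net}
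Let $\mathcal R$ be a family of subsets of a finite set $E$ with non-negative weights, each subset having at least $K$ elements. Suppose that for every nonempty $E'\subseteq E$ and $k\ge1$, at most $C|E'|k^C$ distinct traces $R\cap E'$, $R\in\mathcal R$, have size at most $k$. Then some set carrying an $O_C(1/K)$ fraction of the total weight meets every member of $\mathcal R$.
\end{lemma}

The channels \emph{at} a cluster $X$ are those of $X$ and of its complement $\overline X$. There is one for each port of $\partial X$. The next lemma says that one cheap change creates, at every cluster, slack comparable to the error of some guess.

\begin{lemma}\label{lem:struct}
For suitable $K=O(h/\epsilon)$ and $\rho=N^{O(1)}$, there is a level vector $\hat\gamma\ge\gamma^*$ with $|\hat\gamma|\le|\gamma^*|+\epsilon\Lambda$ and the following property. For every cluster $X$, some guess $\gamma^X\ge\gamma^*$ satisfies, for all channels $c$ at $X$,
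\begin{equation}\label{eq:two}
a_c(\hat\gamma)/(\rho-1)\le a_c(\gamma^X)\le(\rho-1)a_c(\hat\gamma).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Budgets and moves.} Let $\gamma^*(Y)$ be the sum of the levels in $Y$. Give the top cluster budget $\Lambda$. Give a child $Y$ of $Y'$ the least of $\beta(Y')$, $\beta(Y')/2$, $\beta(Y')/4$ that is at least $\gamma^*(Y)$. Then $\beta(Y)\le2\gamma^*(Y)+\beta(Y')/4$, so by induction the budgets at each depth sum to at most $4\Lambda$.

For each cluster $Y$ containing a user, and each channel of $Y$, create one \emph{move} of weight $\beta(Y)$. Starting from $\gamma^*$, it raises one user of $Y$ to level $\beta(Y)$. The user is chosen to maximize the relief on that channel. We write $\alpha$ both for a move and for its level vector. The total weight of all moves is $O(h\Lambda)$.

\emph{Rankings.} The \emph{parts} of a cluster are its children. The parts of $\overline X$ are the complement of the parent of $X$ and the sibling of $X$, omitting any that is empty or absent. For each channel $c$ of a cluster or of a complement, we order the moves whose user lies in that region, so that for some $D=N^{O(1)}$:
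\begin{itemize}
\item[(R1)] if $\alpha$ precedes $\alpha'$, then $a_c(\alpha')\le D\,a_c(\alpha)$;
\item[(R2)] if the region has parts, each prefix is a union of prefixes of the rankings of the parts.
\end{itemize}
For clusters at depth $2h$, sort by decreasing relief. If there is only one part, copy its rankings. Otherwise merge the at most $24$ rankings of the two parts: look at the first unlisted move of each, append the one with the largest $a_c$, and repeat. This gives (R2).

Suppose that the parts satisfy (R1) with factor $D'\ge1$. At a given step, let $\gamma$ be the maximum of the first unlisted moves, and let $\alpha$ be the move appended. Every unlisted $\alpha'$ has $a_{c'}(\alpha')\le D'a_{c'}(\gamma)$ on all channels $c'$ of both parts. Lemma~\ref{lem:cmp}(iii) and (i) give $a_c(\alpha')\le24(D'+1)a_c(\alpha)$. The recursion has depth at most $4h$, so $D=48^{4h}$ suffices.

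\emph{Counting traces.} Fix a nonempty set $E'$ of moves. Call a cluster \emph{occupied} if it contains the user of a move in $E'$. Occupied clusters that contain the same such users form a chain in the hierarchy, and there are at most $2|E'|$ chains. Associate with a chain the rankings of its lowest cluster and of the complement of its highest cluster. There are at most $24$ of these.

We claim that every nonempty trace of a prefix on $E'$ is a union of traces of prefixes of the rankings associated with one chain. If $X$ is occupied, apply (R2) repeatedly down its chain for a channel of $X$, and up its chain for a channel of $\overline X$. The other parts met on the way are unoccupied.

If $X$ is unoccupied, only $\overline X$ matters. Let $Y$ be the lowest occupied ancestor of $X$. Then (R2) reduces $\overline X$ to $\overline Y$ and the occupied child of $Y$. This child is in the same chain as $Y$, which proves the claim.

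So there are at most $2|E'|(k+1)^{24}$ traces of size at most $k$. By Lemma~\ref{lem:net}, a set $Z$ of weight $O(h\Lambda/K)$ meets the first $K$ moves of every ranking that has $K$ moves. Choose $K=O(h/\epsilon)$ with $K\ge2h+1$ so that this weight is at most $\epsilon\Lambda$. Let $\hat\gamma$ be the maximum of $\gamma^*$ and the moves in $Z$.

\emph{The guess for $X$.} Let $\gamma^{[Y]}$ be $\gamma^*$ with all users of $Y$ raised to $\beta(Y)$. Fix a channel $c=(U,o)$ at $X$. Consider the proper descendants $Y$ of $X$ if $U=X$, and the clusters $Y$ disjoint from $X$ if $U=\overline X$.

By Lemma~\ref{lem:cmp}(i), on each channel of $Y$ the relief of $\gamma^{[Y]}$ is at most $n$ times that of the corresponding move. Applying Lemma~\ref{lem:cmp}(iii) to $Y$ and $U\setminus Y$, and then (i), gives
\[a_c(\gamma^{[Y]})\le(n+1)\sum_{\alpha\text{ a move of }Y}a_c(\alpha).\]
Call $Y$ \emph{heavy} for $c$ if $a_c(\gamma^{[Y]})>12(n+1)D\,a_c(\hat\gamma)$. A heavy cluster has a move with $a_c(\alpha)>D\,a_c(\hat\gamma)$. By (R1), no member of $Z$ precedes that move, so it is among the first $K$. Hence at most $K$ clusters are heavy for $c$.

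Let $\cO$ consist of $X$, its ancestors, and all clusters heavy for a channel at $X$. Then $|\cO|\le13K$. Since $\gamma^{[Y]}$ increases when $Y$ is replaced by its parent, $\cO$ is closed under taking parents. A user whose depth-$2h$ cluster is in $\cO$ accounts for $h$ members of $\cO$. So there are at most $13K/h$ such users, and we list them with their levels $\gamma_k^*$.

The resulting guess is the maximum of $\gamma^*$ and at most $n$ vectors $\gamma^{[Y]}$. For each channel $c=(U,o)$ at $X$, each of these $Y$ is either disjoint from $U$, or was considered for $c$ and is not heavy. The relief of the guess is therefore at most $12n(n+1)D\,a_c(\hat\gamma)$.

Finally, for each channel $c$ at $X$, Lemma~\ref{lem:cmp}(i) gives a user $k$ whose raise to $\hat\gamma_k$ alone has relief at least $a_c(\hat\gamma)/n$. List these at most $12$ users too, each with the larger of $\hat\gamma_k$ and its present level. This adds at most $a_c(\hat\gamma)$ to the relief on $c$. Thus \eqref{eq:two} holds with $\rho=12n(n+1)D+2$.
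\end{proof}

\begin{lemma}\label{lem:dp}
For a suitable $Q=N^{O(1)}$, the value of the top cluster in Step 6 is at most $f_0(S_1^*)+|\gamma^*|+\epsilon\Lambda$, where $S_1^*$ is taken from $u^*$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the compact convex set of supersolutions for $\hat\gamma$ that are at most $u^*$. Put $\Delta=\Gamma-\Gamma$, and use a subscript $X$ for projection to $\partial X$. Then $\Gamma_X=B_X(\hat\gamma)\cap B_{\overline X}(\hat\gamma)$. Define $\Gamma'_X$ in the same way from $\gamma^X$. By \eqref{eq:two} and Lemma~\ref{lem:cmp}(ii), each of these two sets contains the other shrunk by $\rho$.

By Lemma~\ref{lem:gap}, Step 5 tries $\gamma^X$ with a vector $\overline p$ that lies between $(u(\gamma^X)+u^*)/2$ and $u^*$ on $\partial X$. The resulting $G$ lies in $\Gamma'_X$, because the minimum of a supersolution and $u^*$ is again a supersolution. Also $G$ contains the midpoint of $u(\gamma^X)_X$ and any point of $\Gamma'_X$. It follows that
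\[G-G\subseteq\rho\Delta_X,\qquad\Gamma_X\subseteq p_0+(2\rho+2)(G-G).\]
So for $Q\ge2^{12}(2\rho+2)$, every point of $\Gamma_X$ differs from a grid point by an element of $(12\rho/Q)\Delta_X$.

Let $u^\circ$ be the centroid of $\Gamma$ and $M=O(N)$ its dimension. The Minkowski--Radon inequality \cite{schneider} says $u^\circ-\Gamma\subseteq M(\Gamma-u^\circ)$. Therefore the sets
\[\Gamma^t=u^\circ+\lambda_t\Delta,\qquad\lambda_t=25^{t-2h-1}/(M+1),\]
lie in $\Gamma$ for $0\le t\le2h+1$. Take also $Q\ge12\rho/\lambda_0$. We claim that a cluster $X$ of depth $t$ has a state with
\begin{equation}\label{eq:sand}
\Gamma^t_X\subseteq\Pi_X\subseteq\Gamma^{t+1}_X.
\end{equation}

If $\Gamma_X$ is a point, take that point. Otherwise choose a basis $e_1,\dots,e_r\in\Delta_X$ of the span of $\Delta_X$ with the largest determinant. By Cramer's rule, $\Delta_X\subseteq12\,\mathrm{conv}\{\pm e_i\}$. The points $u_X^\circ\pm24\lambda_te_i$ lie in $\Gamma_X$, and their hull contains $u_X^\circ+2\lambda_t\Delta_X$. Round each to the grid, with error in $\lambda_t\Delta_X$, and let $\Pi_X$ be the new hull. Comparing support functions gives \eqref{eq:sand}.

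Each point of $\Pi_X$ is the projection of a point of $\Gamma^{t+1}$, whose projections for the children of $X$ lie in their states. So these states are compatible. At depth $2h$ they consist of projections of points of $\Gamma$, and their values sum to at most $f_0(S_1^*)+|\hat\gamma|$.
\end{proof}

It remains to treat the flexible buses. Assumption {\sf A5} is used only in the next lemma, which keeps the network away from voltage collapse.

\begin{lemma}\label{lem:margin}
If $b\ge1$ and $u=u(\gamma,y)$ is admissible, then $u(\gamma,1.001y)$ exists and is at most $1.1u$.
\end{lemma}

\begin{proof}
Let $H_j\le R_j$ be the sum of the loss terms $z_l\ell_l$ in the expansion of $R_j$ by \eqref{eq:lin}. At a flexible bus $H_j=0$. Put $t_j=(0.1v_0-W_j)/(0.9v_0)\in[0,1/9]$.

We claim that $|H_j|\le\sqrt{t_j}\,\|R_j\|_1$. A child $l$ that is not a user contributes $H_l+z_l\ell_l$. By induction and $\ell_l\le|R_l|^2/(0.9v_0)$,
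\[|H_l+z_l\ell_l|^2\le|H_l|^2+\ell_l(W_l-W_j)\le t_j\|R_l\|_1^2.\]
The claim follows by the triangle inequality, since $\sum_l\|R_l\|_1\le\|R_j\|_1$ when $j$ is not flexible.

Multiply $y$ by $1.001$ and all $\ell_j$ by $1.1$, and recompute the ports from \eqref{eq:lin} with equality. No coordinate grows by more than a factor $1.1$. The norm $|R_j|$ grows by a factor at most $1.001+0.1\sqrt{2t_j}$. The voltage $v_0-W_j$ is multiplied by at least $1-0.1(1/9-t_j)$. So \eqref{eq:cone} holds provided that
\[1.1\big(1-0.1(1/9-t)\big)-\big(1.001+0.1\sqrt{2t}\big)^2\ge0\]
on $[0,1/9]$. The left side decreases on this interval and is positive at $1/9$.
\end{proof}

\begin{lemma}\label{lem:helly}
For a suitable $\delta=N^{-O(1)}$, there are a candidate $x$ and a level vector $\gamma$ such that $u(\gamma,y)$ is admissible and $f_0(S_1)+\varphi(g)+|\gamma|\le\OPT+2\epsilon\Lambda$.
\end{lemma}

\begin{proof}
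Take the optimal solution in the definition of $L$, with parameter $x^*=(y^*,g^*)$. Round the costs of its monotone users up to levels $\gamma^*$, and its value of $f_0$ up to a level $\gamma_0$. Then $u^*=u(\gamma^*,y^*)$ is admissible, and $\gamma_0+\varphi(g^*)+|\gamma^*|\le\OPT+\epsilon\Lambda$. If $b=0$ we are done. Otherwise apply Lemma~\ref{lem:struct}, and take a box containing $y^*$.

Fix a bus $j$ and a singleton cluster $X=\{j\}$. For a variable $i$ of $j$, put
\begin{align*}
E_i(y)&=u_i(\gamma^*,y)-u_i(\gamma^X,y),\\
A_i(y)&=u_i(\gamma^*,y)-u_i(\hat\gamma,y).
\end{align*}
Shrink $u(\gamma^X,y^*)$ by $\rho$. The result satisfies the inequalities at $j$ by convexity, and its ports at $j$ lie in $B_{\overline X}(\hat\gamma)$ by Lemma~\ref{lem:cmp}(ii). So its values at $j$ extend to a supersolution for $\hat\gamma$. This shows $E_i(y^*)\le\rho A_i(y^*)$.

Let $F$ be $E_i$ or $A_i$. It is a power series in $y$ with non-negative coefficients. If $F(y^*)=0$, it vanishes on the box. Otherwise Lemmas~\ref{lem:gap} and~\ref{lem:margin} give $F(1.001y^*)/F(y^*)\le2^{O(N^2)}$. The function $\theta\mapsto\log F(e^\theta y^*)$ is convex and non-decreasing. It therefore differs from its value at $0$ by $O(N^2|\theta|)$ when $|\theta|\le\log1.001$.

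For a small enough $\delta=N^{-O(1)}$, we thus have $|F(y)/F(y^*)-1|\le1/(4\rho)$ on the box. Consequently
\[E_i(y)-A_i(y)\le\big(1-\tfrac1{2\rho}\big)E_i(y^*)\]
on the box. Step 4 allows a value $t_i$ between the right side and $E_i(y^*)$. With this value,
\[u_i(\hat\gamma,y)\le u_i(\gamma^X,y)+t_i,\qquad u_i(\gamma^X,y^*)+t_i\le u_i^*.\]
So $x^*$ passes the test $(j,\gamma^X,t)$. Moreover, if $x$ passes it and $y$ is in the box, then $u(\hat\gamma,y)$ obeys the limits at $j$.

Let $\Omega$ be the product of the box and the domain of $\varphi$. Let $\hat x$ minimize $(\varphi(g),x)$ lexicographically over the points of $\Omega$ that pass these tests for all buses. Then $\hat x$ and $\hat\gamma$ satisfy the required admissibility and cost bound.

The points of $\Omega$ that are lexicographically better than $\hat x$ form a convex set, and none of them passes all the tests. By Helly's theorem in $\RR^{4b}$, at most $4b$ of the tests already exclude all of them. Hence $\hat x$ is a candidate.
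\end{proof}

\section{Discussion}\label{sec:hard}

We now examine the two factors in the exponent. In this section all data are rational, and $N$ is the input length plus $1/\epsilon$.

\subsection{Dependence on $\epsilon$}

The $k$-SUM problem asks whether some $k$ of $n$ given integers sum to zero. The following routine adaptation of \cite{ks,yc} shows that an exponent $o(1/\epsilon)$ would give an exponent $o(k)$ for $k$-SUM. See \cite{bkw} for the status of that problem.

\begin{theorem}\label{thm:ksum}
For $k<1/\epsilon$, $k$-SUM reduces to finding a $(1+\epsilon)$-approximation to OPF with $m=1$, $b=0$ and $n+1$ users.
\end{theorem}

\begin{proof}
Given $a_1,\dots,a_n$, put $a_0=-\sum_{i\ge1}a_i$ and $M=1+2\sum_{i\ge1}|a_i|$. User $i$ has demand $(3+4\mathbf i)(M+\mathbf ia_i)$. Dropping it costs $1$, except that dropping user $0$ costs $k+1$. Take $f_0=0$, $z_1=0$ and $\overline S_1=5(n+1-k)M$, with the other limits slack.

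Dropping $I\subseteq\{1,\dots,n\}$ leaves $|S_1|=5\,|(n+1-|I|)M-\mathbf i\sum_{i\in I}a_i|$. So the optimum is $k$ if some $k$ of the numbers sum to zero, and at least $k+1$ otherwise.
\end{proof}

\subsection{Dependence on the Flexible Buses}

\begin{theorem}\label{thm:hard}
Consider instances without generators that satisfy {\sf A0}--{\sf A5}, in which $f_0=0$ and each continuous user has zero cost and a line segment as its set.
\begin{itemize}
\item[(a)] There is no polynomial-time $1.005$-approximation unless $\mathrm{NP}\subseteq\mathrm{DTIME}(r^{O(\log\log r)})$.
\item[(b)] Unless $\mathrm{NP}\subseteq\bigcap_{a>0}\mathrm{DTIME}(2^{r^a})$, there is $c>0$ such that no approximation scheme runs in time $N^{O(b^c/\epsilon)}$.
\end{itemize}
\end{theorem}

The proof goes through an auxiliary problem, with its own notation. A \emph{slope tree} is a rooted tree with a coefficient $\sigma_x>0$ at each non-root vertex $x$. Each leaf has a weight $c_x>0$ and a list of at least two closed intervals. An assignment chooses a real \emph{slope} $\xi_x$ at each inner vertex. It determines \emph{values} by $\omega_{\rm root}=0$ and $\omega_{x'}=\omega_x+\sigma_{x'}\xi_x$ for each child $x'$ of $x$. A leaf is \emph{violated} if its value lies in none of its intervals.

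\begin{proof}[Proof of Theorem~\ref{thm:hard}]
It is NP-hard to approximate the size $\mathrm{mc}$ of a maximum cut within any constant factor above $16/17$ \cite{hastad}. Given a graph with $r$ vertices and edge set $E$, let $H=\lceil2\log_2r\rceil$, and choose an integer $2\le\lambda\le H+1$. Put $A=(\lambda/(\lambda-1))^H$.

Lemmas~\ref{lem:tree} and~\ref{lem:embed} below give an OPF instance of size $(r\lambda^H)^{O(1)}$ with
\[\OPT=(A+2)|E|-\mathrm{mc}.\]
For $\epsilon\le1/(40(A+2))$, a $(1+\epsilon)$-approximation determines $\mathrm{mc}$ with one-sided error at most $|E|/40\le\mathrm{mc}/20$. This task is NP-hard.

For (a), take $\lambda=H+1$. Then $A<3$, and the size is $r^{O(\log\log r)}$.

For (b), suppose that such a scheme exists for every $c>0$, and fix $a>0$. Choose a constant $\lambda$ with $A\le r^a$ for large $r$. Then $b\le r^C$ for a constant $C$. The scheme with $c=a/C$ performs the task in time $2^{O(r^{2a}\log r)}$. Since $a$ was arbitrary, the stated inclusion follows.
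\end{proof}

\begin{lemma}\label{lem:tree}
For large $r$, one can construct a slope tree of size $(r\lambda^H)^{O(1)}$ with total leaf weight $(A+1)|E|$ and minimum violated weight $|E|-\mathrm{mc}$. The minimum is attained with slopes and values of magnitude $2^{r^{O(1)}}$.
\end{lemma}

\begin{proof}
\emph{An integrality gadget.} Take a complete $\lambda$-ary tree of height $H$. The children of a vertex of height $i$ have coefficients $2^{2^{i-1}}+t$, for $t=1,\dots,\lambda$. Each leaf has weight $(\lambda-1)^{-H}$, so the total weight is $A$. Its intervals are the single integers of magnitude at most $(\lambda+1)^H$.

Suppose that the top value is an integer of magnitude below $2^{2^H}$. We choose slopes so that each value at height $i$ has the form $\sum_{l<2^i}d_l2^l$, with integers $|d_l|\le(\lambda+1)^{H-i}$. Split such a value into its two halves as $\omega=\omega'+2^{2^{i-1}}\omega''$, and choose slope $-\omega''$. Child $t$ gets the value $\omega'-t\omega''$, which has the required form. So no leaf is violated.

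Conversely, suppose that fewer than $(\lambda-1)^i$ leaves are violated under a vertex of height $i$. We claim that its value lies in $(\lambda!)^{-i}\ZZ$. This is clear for $i=0$. For $i\ge1$, at least two children satisfy the hypothesis for $i-1$. Subtracting their values shows that the slope lies in $(\lambda!)^{-i}\ZZ$, and hence so does the value. Thus violated weight below $1$ forces the top value into $D^{-1}\ZZ$, where $D=(\lambda!)^H$.

Scaling all intervals by a nonzero number scales the top value in both statements by the same number.

\emph{The tree.} Put $B=4rD$ and
\[\Theta=\{-1/B,1/B\}+[-2/B^2,2/B^2].\]
For an edge $e=\{i,j\}$ with $i<j$, put $\mu_e=B^{-i-1}-B^{-j-1}$. The root has one child $x_e$ with coefficient $1$ for each edge. All these children have the root slope $\xi$ as their value.

Each $x_e$ has two children, with coefficients $1$ and $2$. Their values $\omega_1,\omega_2$ are constrained only by $\xi=2\omega_1-\omega_2$. The first child is the top of a gadget scaled by $1/(2\mu_e)$. The second is a leaf of weight $1$ that requires $-\mu_e\omega_2\in\Theta$.

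Given a cut $\chi\in\{0,1\}^r$, take $\xi=\sum_{i=1}^r\chi_iB^i$. Then $\mu_e\xi=I_e+(\chi_i-\chi_j)/B+\theta_e$, where $|\theta_e|\le2/B^2$ and $I_e$ is an integer with $|I_e|\le B^r$. Since $\log B=O(H^2\log H)$, we have $B^r<2^{2^H}$ for large $r$. Choose $2\mu_e\omega_1=I_e$. Only the weight-$1$ leaves of the uncut edges are violated.

Conversely, given an assignment, call $e$ \emph{good} if the violated weight under $x_e$ is below $1$. Then $\mu_e\xi\in D^{-1}\ZZ+\Theta$. Suppose that the good edges contain an odd cycle. Summing around it, with signs that cancel the $\mu_e$, gives $k/B+\theta\in D^{-1}\ZZ$, where $k$ is odd, $|k|\le r$ and $|\theta|\le2r/B^2\le1/(2B)$. But $0<|k/B+\theta|<1/D$, a contradiction. So the good edges form a bipartite graph, and at least $|E|-\mathrm{mc}$ edges are not good.
\end{proof}

\begin{lemma}\label{lem:embed}
Suppose that $C$ bounds the magnitudes of the interval endpoints of a rational slope tree, and of the slopes and values in some optimal assignment. Then one can construct, in polynomial time, an instance as in Theorem~\ref{thm:hard} whose optimum is the total leaf weight plus the minimum violated weight.
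\end{lemma}

\begin{proof}
\emph{A linear system.} At each leaf $x$, select a set $\mathcal D_x$ of its intervals, at cost $c_x$ per interval. Put
\begin{align*}
p_x&=3C-\textstyle\sum_{I\in\mathcal D_x}(3C+\max I),\\
q_x&=3C-\textstyle\sum_{I\in\mathcal D_x}(3C-\min I).
\end{align*}
The unknowns are the slopes and one variable $\eta_x$ per leaf, all in $[-C,C]$. With $x$ ranging over the leaves, the constraints are
\begin{equation}\label{eq:sys}
\begin{gathered}
\omega_x-\eta_x\le0,\qquad\omega_x+p_x\le0,\\
q_x-\eta_x\le0,\qquad\textstyle\sum_x(\eta_x-\omega_x)\le0.
\end{gathered}
\end{equation}
The first and last constraints force $\eta_x=\omega_x$. An empty $\mathcal D_x$ is infeasible. If $\mathcal D_x=\{I\}$, the other two constraints say $\omega_x\in I$. If $|\mathcal D_x|\ge2$, they hold automatically. So the cheapest selection for which \eqref{eq:sys} is solvable has the claimed cost.

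By the standard size bounds for linear programs \cite{schrijver}, there is $\nu>0$ of polynomial bit length such that, for every selection, replacing the right sides of \eqref{eq:sys} by $\nu$ does not affect solvability.

\emph{The network.} Let $\theta>0$ be small, and write $d$ for the depth of the vertex $x$ at hand. Each vertex has a bus. The root vertex has bus $1$, and $z_1=0$.

For an inner vertex $x$, a path of purely reactive lines starts at its bus and visits the buses of its children in order of coefficient. The total reactance up to child $x'$ is $\sigma_{x'}/(2\theta^d)$. The last bus on the path hosts a continuous user with demand $(-\kappa_x\xi_x,\theta^d\xi_x)$, $|\xi_x|\le C$. Here $\kappa_x$ is the coefficient of $\xi_x$ in the sum of all leaf values.

For a leaf $x$, a \emph{check line} of zero impedance leads from its bus to a new bus with two pendant lines. One pendant is purely reactive, with reactance $1/(2\theta^d)$. It feeds a continuous user with demand $(\eta_x,-\theta^d\eta_x)$, $|\eta_x|\le C$. The other is purely resistive, with resistance $1/(2\theta^d)$. It feeds one discrete user per interval $I$, with demand $\theta^d(3C+\max I,\,3C-\min I)$ and cost $c_x$. Dropping this user means selecting $I$.

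Finally, add $(M,M^3)$ to every continuous demand, and place a fixed demand $(M^7,0)$ at bus $1$. For large $M$, all demands are non-negative.

\emph{The limits.} Ignore losses for the moment. Up to additive constants, the four left sides in \eqref{eq:sys} are, in order:
\begin{itemize}
\item the voltage drop at the end of the reactive pendant;
\item the voltage drop at the end of the resistive pendant;
\item $\theta^{-d}$ times the reactive flow on the check line;
\item the active flow on the feeder line.
\end{itemize}
The errors in these identities are at most $\theta$ times a number of polynomial bit length that is independent of $\theta$ and $M$. Indeed, the varying reactive flows from deeper vertices, and the discrete demands, carry an extra factor $\theta$. Fix $\theta$ so that these errors are below $\nu/6$.

As $M\to\infty$, the apparent power on a check line differs from its reactive flow by $O(1/M)$. The same holds on the feeder line with the active flow. Fix $M$ so that these differences, scaled as above, are below $\nu/6$. Then express \eqref{eq:sys}, with right sides $\nu/2$, by lower voltage limits at the pendants and by capacities on the check lines and the feeder line.

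Give every line the current limit $\overline\ell_j=\zeta$, with $\zeta>0$ so small that losses change the four quantities by less than $\nu/6$. Choose $v_0$ so large that, for all demands and all $\ell\le\zeta$, we have $|R_j|^2\le0.9v_0\zeta$, and all drops and prescribed bounds on drops are below $0.1v_0$. Set the other lower voltage limits to $0.9v_0$, and make the remaining limits slack. The prescribed bounds on drops are positive because of the offsets, so {\sf A0}--{\sf A5} hold. All numbers have polynomial bit length.

A feasible solution of OPF satisfies \eqref{eq:sys} with right sides $\nu$, so its selection makes \eqref{eq:sys} solvable. Conversely, given a solution of \eqref{eq:sys}, set every $\ell_j=\zeta$ and compute the flows and drops from the linear flow equations. With $y_j$ equal to the power received, this is an admissible supersolution. Lemma~\ref{lem:exact} turns it into a feasible solution of no greater cost.
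\end{proof}

\section{Conclusion}

The exponent needed to approximate radial OPF depends on the number $b$ of flexible buses and not on the size of the network. It is $O((b+1)/\epsilon)$, also with curtailable generators. Under the complexity assumptions of Theorem~\ref{thm:hard}, it cannot be reduced to $b^{o(1)}/\epsilon$, and the hypotheses of \cite{kce} alone do not allow a PTAS for networks of unbounded size.

The bounds do not determine the best power of $b$, and we do not know whether {\sf A5} can be removed for $b\ge1$. The constant in our exponent is large, so the algorithm of \cite{kce} remains preferable for small networks without generators.

\end{document}
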